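\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\Pp}{\mathbb P}
\newcommand{\XX}{\mathbf X}
\newcommand{\dG}{\ddot\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\qd}{\quad$\blacksquare$\vspace{2mm}}

\begin{document}

\begin{center}\LARGE\bf
Short Proofs of the Feller and Path Properties\\[2mm]
of the Heat Semigroup on Configuration Spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we give short proofs of the main results of Kondratiev, Lytvynov, and R\"ockner [{\it Publ.\ RIMS} {\bf 39} (2003), 1--48] on the heat semigroup of the configuration space over a Riemannian manifold $X$. The strong Feller property on the space $\Gamma_\infty$ is reduced to the continuity of linear functionals by one algebraic identity. The Feller property in the intrinsic metric, for $X=\R^d$, follows from a total variation bound for Gaussian measures. Next, we derive from Doob's inequality and the Weierstrass $M$-test that the independent particle process, started at any point of $\Gamma_\infty$, has continuous paths in the corresponding space of multiple configurations. The two additional assumptions on the heat kernel under which this was originally stated are not needed. Finally, a supermartingale built from the heat kernel shows that the process stays in $\Gamma_\infty$ if $\dim X\ge2$.
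\end{abstract}

\noindent Mathematics Subject Classification(s): Primary: 47D07, 60J60; Secondary: 60G57

\tableofcontents

\section{Introduction}

In \cite{AKR}, the geometry of a Riemannian manifold $X$ was lifted to the space $\Gamma_X$ of infinite, locally finite subsets of $X$. This gives a Dirichlet operator $H^\Gamma$ in the $L^2$-space of the Poisson measure $\pi_m$. The semigroup $e^{-tH^\Gamma}$ describes infinitely many independent Brownian particles, but it is defined only almost everywhere.

A pointwise theory was developed by Kondratiev, Lytvynov, and R\"ockner \cite{KLR}. They realized the semigroup by kernels $\PP_t$ on an explicit set $\Gamma_\infty$ of full measure. Their main results are a strong Feller property of $\PP_t$ (Theorems~6.1 and 6.2 there), a Feller property in the intrinsic metric (Theorem~7.1), and the construction of a continuous Markov process from every starting point (Theorem~8.1 and Corollary~8.1). The aim of the present paper is to prove all of these by shorter arguments. No result of \cite{KLR} is used. Sections~\ref{s2} and \ref{s3} contain the definitions and the identification of $\PP_t$ with $e^{-tH^\Gamma}$; there we follow \cite{KLR} and claim nothing new.

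The first part of our work concerns the Feller properties. The proof of the strong Feller property in \cite{KLR} constructs compatible numerations of a convergent sequence of configurations, estimates their tails uniformly, and then passes to the limit in multiple series, one index at a time. In Section~\ref{s4}, we observe instead that each of these series is a polynomial in linear functionals $\la f,\gamma\ra$, whose continuity is immediate. The identity we use is the well-known recursion for factorial powers of a point measure; see \cite{KK,FKLO} for this calculus. The $\star$-convolution is not needed either.

In Section~\ref{s5}, an elementary estimate of Cameron--Martin type shows that $\PP_t$ maps bounded measurable functions to functions which are Lipschitz in the intrinsic metric. This contains \cite[Theorem~7.1]{KLR}. Such an $L^\infty$-to-Lipschitz regularization is due to Dello Schiavo and Suzuki \cite{DS}, who proved it for the $L^2$-semigroup over manifolds with Ricci curvature bounded below. We only give a direct proof, valid at every configuration, in the Euclidean case.

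The second part concerns the process. The construction in \cite{KLR} rests on an oscillation estimate of Nelson \cite{Nelson}, two extra conditions (C$1'$) and (C3) on the heat kernel, and a covering of the time axis by small intervals. (In the last step, an open dense subset of $\R_+$ is taken to have a countable complement, which need not be the case. Our argument has no such step.) The same authors later found a simpler method \cite{KLR2}, based on exit time estimates, the Borel--Cantelli lemma, and an iteration in time. It gives vaguely continuous paths on a different state space. For kernels under a lower Ricci bound, it was adapted by Erbar and Huesmann \cite{EH}. In Section~\ref{s6}, we use no exit time or small time estimate for this purpose. The classical device of applying Doob's inequality to a space-time harmonic function yields a maximal inequality for {\it one} particle. Summing it over the particles gives the theorem, in the stronger topology of \cite{KLR} and for all times at once.

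Finally, collisions are excluded in \cite{KLR} by a capacity estimate in local charts. We use the classical principle that the set where an excessive function is infinite is polar, provided the function is finite almost everywhere (cf.\ \cite{BG}). The function is a resolvent kernel of $X$, viewed on $X\times X$. The idea of testing for collisions by the on-diagonal kernel is familiar from random walks, see e.g.\ \cite{BPS}.

Apart from textbook facts on measures, martingales, and Brownian motion, we quote two results: formula \eqref{akr} from \cite{AKR}, which serves only to identify the semigroup, and the on-diagonal asymptotics \eqref{diag}, which serves only to exclude collisions.

\section{The base manifold and the Poisson space}\label{s2}

Throughout, $X$ is a complete, connected, oriented, stochastically complete $C^\infty$ Riemannian manifold, with distance $d(\cdot,\cdot)$ and volume measure $m$, and $m(X)=\infty$. The heat kernel $p(t,x,y)$ of $\frac12\Delta^X$ is positive, smooth, and symmetric, and it satisfies the Chapman--Kolmogorov equation. We write
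$$p_{t,x}(dy):=p(t,x,y)\,m(dy),\qquad (p_tf)(x):=\int_X f\,dp_{t,x}.$$
Each $p_{t,x}$ is a probability measure. We fix $x_0\in X$ and assume the two basic conditions of \cite{KLR}:
\begin{description}
\item[{\rm(C1)}] For each $t>0$ there are $C_t,\eps_t>0$ with $p(t,x,y)\le C_t\exp[-d(x,y)^{1+\eps_t}]$ for all $x,y\in X$.
\item[{\rm(C2)}] There are $c,N>0$ with $m(B(x_0,r))\le cr^N$ for all $r\ge1$.
\end{description}
Set $w_a(x):=e^{-a\,d(x_0,x)}$, $a\in\R$. The conditions will be used only through their evident consequences
$$M(t,b):=\sup_{x,y\in X}e^{b\,d(x,y)}p(t,x,y)<\infty,\qquad \|w_a\|_{L^1(m)}<\infty\qquad (t,a>0,\ b\ge0).$$
By the triangle inequality,
\begin{equation}\label{point}
p(t,x,y)\le M(t,|b|)\,w_b(x)\,w_{-b}(y),\qquad b\in\R.
\end{equation}
Multiplying by $w_a(y)$ and integrating, we get
\begin{equation}\label{weight}
p_tw_a\le M(t,|b|)\,\|w_{a-b}\|_{L^1(m)}\,w_b\qquad\text{for all real }b<a.
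\end{equation}

Let $\widehat X^\N$ be the set of sequences ${\bf x}=(x_k)_{k=1}^\infty$ having only finitely many terms in each compact set, and let $I{\bf x}:=\sum_k\eps_{x_k}$. The measures $\gamma=I{\bf x}$ form the space $\dG_X$ of multiple configurations, and we call $\bf x$ a numeration of $\gamma$. Those with distinct $x_k$'s form $\Gamma_X$, and are identified with subsets of $X$. We write $\la f,\gamma\ra:=\sum_kf(x_k)$. The space $\dG_X$ carries the vague topology, given by a metric $d_{\rm V}$. Its Borel $\sigma$-algebra is generated by the functions $\la f,\cdot\ra$, $f\in C_0^\infty(X)$, so that $I$ is measurable.

Let $B_n(\gamma):=\la w_{1/n},\gamma\ra$ and
$$\dG_\infty:=\{\gamma\in\dG_X: B_n(\gamma)<\infty\text{ for all }n\in\N\},\qquad\Gamma_\infty:=\dG_\infty\cap\Gamma_X.$$
On $\dG_\infty$, we have the metrics
\begin{align*}
d_1(\gamma,\gamma')&:=d_{\rm V}(\gamma,\gamma')+|B_1(\gamma)-B_1(\gamma')|,\\
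d_\infty(\gamma,\gamma')&:=d_{\rm V}(\gamma,\gamma')+\sum_{n=1}^\infty2^{-n}\frac{|B_n(\gamma)-B_n(\gamma')|}{1+|B_n(\gamma)-B_n(\gamma')|}.
\end{align*}
Convergence in $d_\infty$ implies convergence in $d_1$. Since the vague topology has a countable base and the $B_n$'s are measurable, both metrics generate the trace $\sigma$-algebra.

The Poisson measure $\pi_m$ on $\Gamma_X$ satisfies, for measurable $f$ of constant sign,
\begin{equation}\label{campbell}
\int\la f,\gamma\ra\,\pi_m(d\gamma)=\int_Xf\,dm,\qquad
\int e^{\la f,\gamma\ra}\,\pi_m(d\gamma)=\exp\int_X(e^f-1)\,dm.
\end{equation}
The first formula, with $f=w_{1/n}$, shows that $\pi_m(\Gamma_\infty)=1$.

For measurable $\psi\colon X\to(-1,0]$, let $F_\psi(I{\bf x}):=\prod_k(1+\psi(x_k))$, and let
$$\Phi:=\{\fii\in C_0^\infty(X):-1<\fii\le0\}.$$
The functions $F_\fii$, $\fii\in\Phi$, are bounded and vaguely continuous. They form a multiplicative class which contains $1$ and generates the Borel $\sigma$-algebra.

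Let $H^\Gamma$ be the selfadjoint operator of the Dirichlet form $\frac12\int\|\nabla^\Gamma F\|^2\,d\pi_m$ of \cite{AKR}. All we need to know about it is that, by \cite[Proposition~4.1]{AKR},
\begin{equation}\label{akr}
e^{-tH^\Gamma}F_\fii=F_{p_t\fii}\quad\text{$\pi_m$-a.e.},\qquad \fii\in\Phi,\ t>0.
\end{equation}

\section{Heat kernel measures and the formula for the semigroup}\label{s3}

For $t>0$ and $\gamma=I{\bf x}\in\dG_X$, let $\Pp_{t,\bf x}:=\bigotimes_kp_{t,x_k}$. Let $\PP_{t,\gamma}$ be the image under $I$ of the restriction of $\Pp_{t,\bf x}$ to $\widehat X^\N$. It does not depend on the numeration. We put $\PP_{0,\gamma}:=\eps_\gamma$ and $(\PP_tF)(\gamma):=\int F\,d\PP_{t,\gamma}$, whenever $F$ is measurable and the integral exists.

\begin{prop}\label{kernel}
Let $t>0$. Then, $\PP_{t,\gamma}(\Gamma_\infty)=1$ for each $\gamma\in\dG_\infty$, and $\PP_t$ is a Markov kernel on $\dG_\infty$. For each $F\in L^2(\pi_m)$, the function $\PP_tF$ is a $\pi_m$-version of $e^{-tH^\Gamma}F$.
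\end{prop}

\pf By \eqref{weight},
$$\int\sum_kw_{1/n}(y_k)\,\Pp_{t,\bf x}(d{\bf y})=\la p_tw_{1/n},\gamma\ra\le{\rm const}\,B_{2n}(\gamma)<\infty.$$
Hence, almost surely, ${\bf y}\in\widehat X^\N$ and $I{\bf y}\in\dG_\infty$. The $y_k$'s are almost surely distinct, being independent with nonatomic laws. This proves the first claim.

By independence, $\PP_tF_\fii=F_{p_t\fii}$ on $\dG_\infty$ for $\fii\in\Phi$. This function is measurable. By \eqref{campbell} and the equality $\int p_t\fii\,dm=\int\fii\,dm$, it has the same $\pi_m$-integral as $F_\fii$. The monotone class theorem now shows that $\PP_t$ is a kernel which preserves $\pi_m$, and that the $F_\fii$'s are total in $L^2(\pi_m)$. By Jensen's inequality, $\PP_t$ is a contraction in $L^2(\pi_m)$. By \eqref{akr}, it agrees with $e^{-tH^\Gamma}$ on a total set.\qd

In particular, $\PP_tF$ makes sense on all of $\dG_\infty$ even if $F$ is given only on $\Gamma_\infty$.

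\section{The strong Feller property}\label{s4}

Let $G$ be a measurable function on the space of finite subsets of $X$. We write $G^{(0)}:=G(\varnothing)$ and $G^{(n)}(y_1,\dots,y_n):=G(\{y_1,\dots,y_n\})$ for distinct $y_l$'s. The $K$-transform of $G$ is
$$(KG)(\gamma):=\sum_{\eta\subset\gamma,\ |\eta|<\infty}G(\eta),\qquad\gamma\in\Gamma_X.$$
The following theorem is \cite[Theorem~6.1]{KLR}, extended to multiple configurations. Its hypothesis is the Lebesgue--Poisson integrability condition of that paper, written out.

\begin{thm}\label{feller}
Suppose that, for each $c>0$,
\begin{equation}\label{cond}
\sum_{n=0}^\infty\frac{c^n}{n!}\int_{X^n}|G^{(n)}(y_1,\dots,y_n)|\prod_{l=1}^nw_{-1}(y_l)\,dm^{\otimes n}<\infty.
\end{equation}
Then, for each $t>0$, $\PP_t(K|G|)$ is finite and $\PP_t(KG)$ is $d_1$-continuous on $\dG_\infty$.
\end{thm}

\pf Let $\cal A$ be the algebra of continuous functions $f$ on $X$ such that $|f|\le c\,w_1$ for some $c$. For $f_1,\dots,f_n\in\cal A$ and $\gamma=I{\bf x}\in\dG_\infty$, set
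$$S_\gamma(f_1,\dots,f_n):=\sum_{i_1,\dots,i_n\ \rm distinct}f_1(x_{i_1})\dotsm f_n(x_{i_n}).$$
The series converges absolutely. We claim that its sum is $d_1$-continuous in $\gamma$.

For continuous $g\ge0$, the function $\la g,\cdot\ra$ is vaguely lower semicontinuous, as a supremum of the same functions with compactly supported $g$. Taking $g=c\,w_1\pm f$ and subtracting the $d_1$-continuous function $cB_1$, we see that both $\pm\la f,\cdot\ra$ are lower semicontinuous in $d_1$. This is the claim for $n=1$. The general case follows by induction from the identity
$$S_\gamma(f_1,\dots,f_n,f)=S_\gamma(f_1,\dots,f_n)\,\la f,\gamma\ra-\sum_{l=1}^nS_\gamma(f_1,\dots,f_lf,\dots,f_n),$$
in which the last sum removes the terms where the new index equals an old one.

Now, let $G\ge0$. Writing $(KG)(I{\bf y})$ as a sum over finite sets of indices and integrating it term by term against $\Pp_{t,\bf x}$, we get
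\begin{equation}\label{series}
\PP_t(KG)(\gamma)=G^{(0)}+\sum_{n=1}^\infty\frac1{n!}\int_{X^n}G^{(n)}(y_1,\dots,y_n)\,S_\gamma\big(p(t,\cdot,y_1),\dots,p(t,\cdot,y_n)\big)\,dm^{\otimes n}.
\end{equation}
By \eqref{point} with $b=1$, each $p(t,\cdot,y)$ belongs to $\cal A$, and
$$0\le S_\gamma\big(p(t,\cdot,y_1),\dots,p(t,\cdot,y_n)\big)\le\big(M(t,1)B_1(\gamma)\big)^n\prod_{l=1}^nw_{-1}(y_l).$$
Since $B_1$ is bounded along $d_1$-convergent sequences, \eqref{cond} and dominated convergence show that \eqref{series} is finite and continuous. For a general $G$, apply this to $G^+$ and $G^-$.\qd

Let $\bf D$ be the class of functions $KG$ on $\Gamma_\infty$ for which there exist $C,\eps>0$ with
\begin{equation}\label{classD}
|G^{(n)}(y_1,\dots,y_n)|\le C^n\prod_{l=1}^nw_{1+\eps}(y_l),\qquad n\in\N.
\end{equation}
We now obtain \cite[Theorem~6.2]{KLR} and its corollaries.

\begin{thm}\label{inv}
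We have ${\bf D}\subset L^q(\pi_m)$ for all $1\le q<\infty$, and $\PP_t{\bf D}\subset{\bf D}$ for all $t>0$. For each $F\in\bf D$, the function $\PP_tF$ is $d_1$-continuous on $\dG_\infty$.
\end{thm}

\pf Since $w_\eps\in L^1(m)$, \eqref{classD} implies \eqref{cond}, which gives the continuity. Next,
$$(K|G|)(\gamma)\le|G^{(0)}|+\prod_{x\in\gamma}(1+Cw_1(x))\le|G^{(0)}|+e^{C\la w_1,\gamma\ra}.$$
The right hand side is in $L^q(\pi_m)$ by \eqref{campbell}, because $w_1$ is bounded and integrable. Finally, term by term integration gives $\PP_t(KG)=K\widetilde G$ on $\Gamma_\infty$, where $\widetilde G^{(0)}=G^{(0)}$ and $\widetilde G^{(n)}=p_t^{\otimes n}G^{(n)}$. By \eqref{weight}, $\widetilde G$ satisfies \eqref{classD} with $\eps/2$ and a new constant.\qd

A measurable function $F$ on $\Gamma_\infty$ is called local if $F(\gamma)=\widetilde F(\gamma\cap\Lambda)$ for some open, relatively compact set $\Lambda$ and some measurable $\widetilde F$. A cylindrical polynomial is a function $KG$ with $G$ bounded and supported by the subsets of such a $\Lambda$ of bounded cardinality.

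\begin{cor}\label{local}
Each cylindrical polynomial and each bounded local function $F$ belongs to $\bf D$. Hence, $\PP_tF$ is $d_1$-continuous on $\dG_\infty$ for $t>0$.
\end{cor}

\pf For polynomials, \eqref{classD} is evident. For a local $F$, M\"obius inversion gives $F=KG$ with
$$G(\eta)={\bf 1}_{\{\eta\subset\Lambda\}}\sum_{\theta\subset\eta}(-1)^{|\eta\setminus\theta|}\widetilde F(\theta).$$
Thus, $|G(\eta)|\le2^{|\eta|}\,{\bf 1}_{\{\eta\subset\Lambda\}}\sup|F|$, and \eqref{classD} follows.\qd

\section{The Feller property in the intrinsic metric}\label{s5}

In this section, $X=\R^d$. The intrinsic metric of the Dirichlet form is (see \cite{RS})
$$\rho(\gamma,\gamma'):=\inf\Big\{\Big(\sum_k|x_k-x'_k|^2\Big)^{1/2}: I{\bf x}=\gamma,\ I{\bf x}'=\gamma'\Big\}\in[0,\infty].$$

\begin{thm}\label{lip}
For each $t>0$ and each bounded measurable function $F$ on $\dG_X$,
$$|(\PP_tF)(\gamma)-(\PP_tF)(\gamma')|\le t^{-1/2}\,\sup|F|\;\rho(\gamma,\gamma'),\qquad\gamma,\gamma'\in\dG_X.$$
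In particular, $\PP_tF$ is bounded and $\rho$-continuous. The same holds with $\dG_\infty$ in place of $\dG_X$.
\end{thm}

\pf Let $g$ be the centered Gaussian density on $\R^{nd}$ with covariance $t\,{\rm Id}$. For $h\in\R^{nd}$,
$$\int|g(z-h)-g(z)|\,dz\le\int|h\cdot\nabla g(z)|\,dz=\frac1t\int|h\cdot z|\,g(z)\,dz\le t^{-1/2}|h|.$$
Therefore,
$$\Big|\int f\,d\Pp_{t,\bf x}-\int f\,d\Pp_{t,{\bf x}'}\Big|\le t^{-1/2}\Big(\sum_k|x_k-x'_k|^2\Big)^{1/2}$$
for each measurable $f\colon X^\N\to[-1,1]$ depending on finitely many coordinates. Such functions approximate every measurable $f\colon X^\N\to[-1,1]$ in $L^1(\Pp_{t,\bf x}+\Pp_{t,{\bf x}'})$, so the inequality holds for all of them. Assuming $|F|\le1$, take $f=F\circ I$ on $\widehat X^\N$ and $f=0$ elsewhere, and then take the infimum over numerations. A function on $\dG_\infty$ is treated by extending it by zero.\qd

This contains \cite[Theorem~7.1 and Corollary~7.1]{KLR}, where $F$ is also assumed to be $\rho$-continuous. (There, as here, $\PP_tF$ is defined for measurable $F$ only. The Euclidean kernel is written there with $2t$ in place of $t$, which is immaterial.)

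\section{The independent particle process}\label{s6}

We return to a general manifold satisfying (C1) and (C2). Let $P_x$ be the law on $\Omega:=C(\R_+;X)$ of Brownian motion starting at $x$, and let $E_x$ be the corresponding expectation. The construction rests on the following maximal inequality.

\begin{lem}\label{max}
For any $b,T>0$, there exists $C<\infty$ such that
$$E_x\sup_{0\le s\le T}w_{4b}(\omega(s))\le C\,w_b(x),\qquad x\in X.$$
\end{lem}

\pf The function $M(\cdot,2b)$ is finite and lower semicontinuous on $(0,\infty)$. By Baire's theorem, it is bounded on some interval $[r_0,r_0+\delta]$ with $r_0,\delta>0$. For $r$ in this interval, Jensen's inequality and \eqref{weight}, applied to the exponents $-2b<-b$, give
\begin{equation}\label{lower}
p_rw_b\ge\frac1{p_rw_{-b}}\ge c\,w_{2b},
\end{equation}
where $c>0$ does not depend on $r$.

Fix $u\ge0$ and put $v:=u+\delta+r_0$. For $s\in[u,u+\delta]$, we have $v-s\in[r_0,r_0+\delta]$. So the martingale
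$$N_s:=E_x\big[w_b(\omega(v))\,\big|\,\omega(s'),\ s'\le s\big]=(p_{v-s}w_b)(\omega(s))$$
dominates $c\,w_{2b}(\omega(s))$ on this interval. By Doob's $L^2$-inequality (along rational times, which suffices since $\omega$ is continuous) and \eqref{weight},
$$c^2\,E_x\sup_{u\le s\le u+\delta}w_{4b}(\omega(s))\le4\,E_x\,w_b(\omega(v))^2=4\,(p_vw_{2b})(x)\le{\rm const}\;w_b(x).$$
Finitely many intervals $[u,u+\delta]$ cover $[0,T]$.\qd

Let ${\bf\Omega}:=C(\R_+;\dG_\infty)$, where continuity refers to $d_\infty$. Let $\XX_t$ be the coordinate process on $\bf\Omega$, and set ${\bf F}_t:=\sigma\{\XX_s,\,s\le t\}$ and ${\bf F}:=\sigma\{\XX_s,\,s\ge0\}$. The next theorem contains \cite[Theorem~8.1]{KLR}, without the conditions (C$1'$) and (C3) assumed there.

\begin{thm}\label{process}
Let $\gamma=I{\bf x}\in\dG_\infty$, and let $\omega_k$, $k\in\N$, be independent Brownian motions starting at the points $x_k$. Then, almost surely, the path
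$$t\mapsto\xi_t:=\sum_k\eps_{\omega_k(t)}$$
belongs to $\bf\Omega$. The laws $\PP_\gamma$ of these paths form the unique family of probability measures on $({\bf\Omega},{\bf F})$ under which $(\XX_t)$ starts at $\gamma$ and is a time homogeneous Markov process with transition function $(\PP_t)_{t\ge0}$. This process is strong Markov with respect to $({\bf F}_{t+})$.
\end{thm}

\pf By Lemma~\ref{max}, for all $n,T\in\N$,
$$\mathbb E\sum_k\sup_{s\le T}w_{1/n}(\omega_k(s))\le C\,B_{4n}(\gamma)<\infty.$$
So, almost surely, all these series converge. On this event, $\xi_t\in\dG_\infty$ for every $t$. Moreover, if $f=w_{1/n}$, or if $f$ is continuous with compact support, then the series $\la f,\xi_t\ra=\sum_kf(\omega_k(t))$ converges uniformly on each $[0,T]$ by the Weierstrass $M$-test. Its sum is therefore continuous in $t$. This means exactly that $\xi\in\bf\Omega$.

Each $\xi_t$ is measurable because $I$ is. Hence, the law $\PP_\gamma$ is well defined, and it does not depend on the numeration. By independence, $\omega(t):=(\omega_k(t))_k$ is a Markov process on $X^\N$ with kernels $\Pp_{t,\bf x}$. Thus, for bounded measurable $F$,
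$$\mathbb E\big[F(\xi_{s+t})\,\big|\,\omega(s'),\ s'\le s\big]=\int_{\widehat X^\N} F(I{\bf y})\,\Pp_{t,\omega(s)}(d{\bf y})=(\PP_tF)(\xi_s).$$
This is the Markov property, and taking expectations gives $\PP_s\PP_t=\PP_{s+t}$. The finite-dimensional distributions are thus determined by $\gamma$ and the kernels. This yields the uniqueness, as well as the measurability of $\gamma\mapsto\PP_\gamma$.

Finally, let $\tau$ be an $({\bf F}_{t+})$-stopping time, and let $A\in{\bf F}_{\tau+}$, $A\subset\{\tau<\infty\}$. Put $\tau_j:=2^{-j}(\lfloor2^j\tau\rfloor+1)$. Applying the Markov property at each value of $\tau_j$, we get
$$\int_AF_\fii(\XX_{\tau_j+t})\,d\PP_\gamma=\int_A(\PP_tF_\fii)(\XX_{\tau_j})\,d\PP_\gamma,\qquad\fii\in\Phi,\ t>0.$$
Both $F_\fii$ and $\PP_tF_\fii$ are bounded and continuous, the latter by Corollary~\ref{local}. Letting $j\to\infty$ replaces $\tau_j$ by $\tau$. The monotone class theorem then replaces $F_\fii$ by any bounded measurable function.\qd

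It remains to exclude collisions. We shall use the classical asymptotics (see \cite{Mol} and \cite[Section~5.1]{Hsu})
\begin{equation}\label{diag}
\lim_{t\to0}\,(2\pi t)^{(\dim X)/2}\,p(t,x,x)=1,\qquad x\in X.
\end{equation}

\begin{lem}\label{collide}
If $\dim X\ge2$, then two independent Brownian motions $\omega_1,\omega_2$, starting at any points $x_1,x_2$, almost surely satisfy $\omega_1(s)\ne\omega_2(s)$ for all $s>0$.
\end{lem}

\pf For $\eps>0$, let
$$g_\eps(x,y):=\int_\eps^\infty e^{-t}\,p(2t,x,y)\,dt.$$
By the Chapman--Kolmogorov equation, $p(2t,\cdot,\cdot)\le M(2\eps,0)$ for $t\ge\eps$, so $g_\eps$ is bounded and continuous. By the same equation and the symmetry of $p$,
$$e^{-s}(p_s\otimes p_s)\,g_\eps=g_{\eps+s}\le g_\eps.$$
Hence, $Z^\eps_s:=e^{-s}g_\eps(\omega_1(s),\omega_2(s))$ is a continuous nonnegative supermartingale, and $\mathbb EZ_u^\eps=g_{\eps+u}(x_1,x_2)\le g_u(x_1,x_2)$ for $u>0$. The maximal inequality for supermartingales gives
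$$\Pp\Big(\sup_{s\ge u}Z_s^\eps>\lambda\Big)\le\frac{g_u(x_1,x_2)}\lambda,\qquad\lambda>0.$$
These events increase as $\eps\downarrow0$. Their union contains the event of a collision at some time $s\ge u$, because $g_\eps(x,x)\uparrow\infty$ for every $x$, by \eqref{diag} and $\dim X\ge2$. Now, let $\lambda\to\infty$ and then $u\to0$.\qd

We conclude with \cite[Corollary~8.1]{KLR}, again under (C1) and (C2) alone.

\begin{cor}
Let $\dim X\ge2$. Then, Theorem~\ref{process} holds with $\Gamma_\infty$ in place of $\dG_\infty$. Thus, the independent particle process started at any $\gamma\in\Gamma_\infty$ almost surely stays in $\Gamma_\infty$ at all times and is $d_\infty$-continuous. It is strong Markov, and it is the unique continuous Markov process on $\Gamma_\infty$ with transition function $(\PP_t)_{t\ge0}$.
\end{cor}

\pf Apply Lemma~\ref{collide} to each of the countably many pairs of particles. It follows that $\xi\in C(\R_+;\Gamma_\infty)$ almost surely. The rest of the proof of Theorem~\ref{process} is unchanged.\qd

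\end{document}
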